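\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Con}[equation]{Conjecture}
\newtheorem{Que}[equation]{Question}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Eg}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mon}{\mathbf m}
\newcommand{\rd}[1]{\lfloor #1\rfloor_{V}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ini}{in}

\title[Gr\"obner bases of normal toric ideals]{Gr\"obner bases of normal toric ideals via rounding along vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
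\keywords{toric ideals, normal polytopes, Gr\"obner bases, Cohen--Macaulay initial ideals}
\subjclass[2020]{13P10, 14M25, 52B20}

\begin{document}

\begin{abstract}
Sturmfels conjectured that the toric ideal of a normal lattice $d$-polytope has a Gr\"obner basis of degree at most $d+1$, and asked whether it has a Cohen--Macaulay initial ideal. We prove both statements for polytopes built by successively gluing simplices at points, among them all polytopes with at most $d+2$ vertices. For an arbitrary normal polytope, we construct a Gr\"obner basis whose degree is bounded by a function of the number of vertices alone.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{Sec:Intro}
Normality keeps the degrees of the equations of a toric variety small. This paper studies how far it does the same for Gr\"obner bases, when no change of coordinates is allowed.

Let $A\subset\Z^r\setminus\{0\}$ be a finite set which generates the group $\Z^r$ and spans a pointed cone $C=\Cone(A)$. Over a field $K$, the {\em toric ideal} $I_A$ is the kernel of the map
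\[
K[x_a \mid a\in A]\longrightarrow K[\N A],\qquad x_a\mapsto t^a .
\]
The configuration $A$ is {\em normal} if $\N A=C\cap\Z^r$. It is {\em graded} if it lies in an affine hyperplane missing the origin. In that case $P=\conv(A)$ is a lattice polytope of dimension $d=r-1$.

If $A$ is normal, then $K[\N A]$ is Cohen--Macaulay by Hochster~\cite{Ho}. If $A$ is also graded, then $I_A$ is generated in degree at most $d+1$ \cite[Theorem~13.14]{St96}. Sturmfels raised the problem of extending these two facts to initial ideals. We use the formulation of \cite{OT}.

\begin{Que}\label{Que:CM}
If $A$ is normal, does $I_A$ have a Cohen--Macaulay monomial initial ideal?
\end{Que}

\begin{Con}[{\cite[Conjecture~2.8]{St97}}]\label{Con:St}
If $A$ is graded and normal, then $I_A$ has a Gr\"obner basis of degree at most $d+1$.
\end{Con}

Ho\c{s}ten and Thomas~\cite{HT} call $A$ {\em $\Delta$-normal} if it has a regular triangulation such that, for each maximal cone $\tau$, the set $A\cap\tau$ generates $\tau\cap\Z^r$. They showed that $I_A$ then has an initial ideal without embedded primes. O'Shea and Thomas~\cite{OT} answered Question~\ref{Que:CM} positively and proved Conjecture~\ref{Con:St} for $\Delta$-normal configurations. This includes the case where $C$ is simplicial, for which see also Hellus, Hoa and St\"uckrad~\cite{HHS}. On the other hand, there are normal configurations which are not $\Delta$-normal \cite{HT,OT}. The general estimate \cite[Lemma~4.6]{St97} applies to them, but it is the product of the normalized volume of $P$ and the codimension of $I_A$.

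Our first theorem replaces $\Delta$-normality by a condition on the linear dependencies among generators of $C$. A {\em tower} is obtained from a linearly independent set by successively adding blocks of vectors. Each block brings exactly one new relation, which places a positive combination of the block in the previous cone (Definition~\ref{Def:tower}). Nothing is assumed about the coefficients of these relations or about the lattice.

\begin{Thm}[Theorem~\ref{Thm:tower}, Corollary~\ref{Cor:d+2}]\label{intro:A}
Let $A$ be normal, and assume that $C$ is generated by a tower contained in $A$. Then $I_A$ has a Cohen--Macaulay reverse lexicographic initial ideal. If $A$ is graded, this initial ideal is generated in degree at most $d+1$. The assumption holds whenever $C$ has at most $r+1$ extreme rays, and so whenever $P$ has at most $d+2$ vertices.
\end{Thm}

Theorem~\ref{intro:A} covers configurations which are not $\Delta$-normal; see Section~\ref{Sec:Example}. Our second theorem applies to every normal polytope. A {\em circuit} is a minimal linearly dependent set.

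\begin{Thm}[Theorem~\ref{Thm:bound}, Corollary~\ref{Cor:vertices}]\label{intro:B}
Let $A$ be graded and normal, and suppose that $P$ has $v\geq d+2$ vertices. Let $N\leq\binom{v}{d+2}$ be the number of circuits among the vertices. Then $I_A$ has a Gr\"obner basis of degree at most
\[
3d\,(N+1).
\]
\end{Thm}

This bound involves neither the volume nor the number of lattice points. It is $O(d^{\,c})$ for polytopes with $d+1+c$ vertices and $c\geq1$ fixed. We know of no earlier bound for all normal polytopes that depends on the number of vertices alone. It is weaker than $d+1$, and this paper does not decide Question~\ref{Que:CM} or Conjecture~\ref{Con:St} outside the class in Theorem~\ref{intro:A}.

Both proofs use a subset $V\subset A$ generating $C$. By normality, an element of $V$ can be split off a lattice point of $C$ as soon as the difference stays in $C$. Hence the reverse lexicographic normal form is governed by a {\em round down function} $C\to\N^V$ which does not depend on the lattice. It splits the quotient by the initial ideal into cyclic modules over $K[x_v\mid v\in V]$, extending the decomposition familiar from the simplicial case \cite{HT,HHS}. For a tower, we prove that these modules are Cohen--Macaulay by a recursion which passes through non-integral points of $C$. For general $V$, we use Ball's plank theorem~\cite{Ba} to choose weights on the vertices for which every linear program has a sharp minimum. Rounding then costs a bounded amount, so every standard monomial stays close to the real optimum.

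\subsubsection*{\bf Layout of this article}
Section~\ref{Sec:Round} defines the round down function and describes the initial ideal in terms of it. Section~\ref{Sec:Towers} introduces towers and proves Theorem~\ref{intro:A}. Theorem~\ref{intro:B} is proved in Section~\ref{Sec:Bound}. In Section~\ref{Sec:Example}, we work out a tower which is not $\Delta$-normal.

\section{Round down functions and initial ideals}\label{Sec:Round}
For a finite set $V$ of vectors and $\lambda\in\R^V$, write $V\lambda=\sum_{v\in V}\lambda_v v$ and $K[x_V]=K[x_v\mid v\in V]$. The {\em multidegree} of a monomial $x^u\in K[x_A]$ is $Au$. For any term order $\prec$, each $z\in\N A$ is the multidegree of exactly one monomial outside $\ini_\prec(I_A)$, namely the smallest monomial of multidegree $z$ \cite[Chapter~4]{St96}. Such monomials are called {\em standard}.

\subsection{The round down function}
Let $V$ be a totally ordered finite set of nonzero vectors in a real vector space, spanning a pointed cone $C$. No lattice is used in this subsection. For $\delta\in\Z^V$, write $\delta>_{\rm lex}0$ if $\delta\neq0$ and its first nonzero entry is positive.

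\begin{Def}
For $z\in C$, the {\em round down} $\rd{z}$ is the lexicographically largest element of the finite set
\[
\{n\in\N^V \mid z-Vn\in C\}.
\]
For $e\in C$, define
\[
\Sigma_V(e)=\{n\in\N^V \mid \rd{e+Vn}=n\}.
\]
\end{Def}

If $V$ is linearly independent, then $\rd{V\lambda}$ is the coordinatewise floor of $\lambda$. In general, comparing $n$ with a competitor $n+\delta$ gives the following criterion for $n\in\N^V$:
\begin{equation}\label{Eq:criterion}
n\notin\Sigma_V(e)\iff
\begin{array}{l}
\text{there is $\delta\in\Z^V$ with $\delta>_{\rm lex}0$,}\\
\text{$\delta\geq-n$ and $e-V\delta\in C$.}
\end{array}
\end{equation}
Here $\geq$ is the coordinatewise order. It follows that the monomials $x^n$ with $n\notin\Sigma_V(e)$ span an ideal $J_V(e)$ of $K[x_V]$. Set
\[
M_V(e)=K[x_V]/J_V(e).
\]
Note that $M_V(e)=0$ if and only if $\rd{e}\neq0$.

\subsection{Reverse lexicographic initial ideals}\label{subsec:revlex}
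Let $A$ be normal, and let $V\subset A$ be a totally ordered subset with $\Cone(V)=C$. Grade $K[x_A]$ by an integral linear form which is positive on $A$. If $A$ is graded, take the form equal to $1$ on $A$.

Let $\prec$ be a graded reverse lexicographic order in which the variables indexed by $V$ are the smallest, and increase along the order of $V$. Thus, if two monomials of the same degree have different exponent vectors on $V$, the one with the lexicographically larger vector is the smaller monomial.

\begin{Prop}\label{Prop:decomposition}
The set $E=\{e\in C\cap\Z^r\mid\rd{e}=0\}$ is finite. There is an isomorphism of $K[x_V]$-modules
\[
K[x_A]/\ini_\prec(I_A)\;\cong\;\bigoplus_{e\in E}M_V(e),
\]
which is homogeneous after shifting the summands.
\end{Prop}
\begin{proof}
If $e=V\lambda\in E$ with $\lambda\geq0$, then every $\lambda_v$ is less than $1$. So $E$ is bounded, hence finite. For $e\in E$, let $\mon_e$ be the standard monomial of multidegree $e$. It exists because $A$ is normal, and it involves no variable from $V$ because $\rd{e}=0$.

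Let $z\in C\cap\Z^r$. Put $n=\rd{z}$ and $e=z-Vn$. The maximality of $n$ gives $e\in E$, so $x^n\mon_e$ is a monomial of multidegree $z$. If any monomial of multidegree $z$ has exponent vector $n'$ on $V$, then $z-Vn'\in C$, so $n'$ is lexicographically at most $n$. Therefore $x^n\mon_e$ is the standard monomial of multidegree $z$.

It follows that the standard monomials are exactly the $x^n\mon_e$ with $e\in E$ and $n\in\Sigma_V(e)$. For fixed $e$, they span a $K[x_V]$-submodule isomorphic to $M_V(e)$.
\end{proof}

\section{Towers and Cohen--Macaulay initial ideals}\label{Sec:Towers}
\subsection{Towers}
\begin{Def}\label{Def:tower}
Let $V=V_0\sqcup V_1\sqcup\dots\sqcup V_k$ be a finite set of nonzero vectors spanning a pointed cone, divided into nonempty blocks. Let $U_j$ and $C_j$ be the linear span and the cone of $V_0\cup\dots\cup V_j$. We call $V$ a {\em tower} if $V_0$ is linearly independent and, for $1\leq j\leq k$:
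\begin{enumerate}
\item $\dim U_j=\dim U_{j-1}+|V_j|-1$;
\item there is $\alpha\in\R_{>0}^{V_j}$ with $V_j\alpha\in C_{j-1}$.
\end{enumerate}
We order a tower so that $V_0$ comes first, then $V_1$, and so on. The order inside each block is arbitrary.
\end{Def}

When all entries of $\alpha$ equal $1$, the step from $C_{j-1}$ to $C_j$ is the one underlying Nakajima's classification of normal toric complete intersections~\cite{Na}. Here $\alpha$ is arbitrary, and $V$ may be a small part of $A$.

\begin{Eg}\label{Eg:towers}
\begin{enumerate}
\item Any $r+1$ nonzero vectors spanning a pointed cone of dimension $r$ form a tower. Indeed, they satisfy a unique linear relation up to scaling, and both signs occur in it since the cone is pointed. Take for $V_1$ the vectors with positive coefficient, and for $V_0$ all the others.
\item In the graded case, one step replaces a polytope $Q$ by $\conv(Q\cup S)$. Here $S$ is a simplex, and the affine hulls of $Q$ and $S$ meet in a single point, which lies in $Q$ and in the relative interior of $S$. This gives iterated bipyramids over simplices, and free sums of any number of simplices.
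\item The union of two towers whose linear spans meet only in $0$ is a tower, once their initial blocks are merged. So the class of polytopes is closed under pyramids and joins.\hfill$\lozenge$
\end{enumerate}
\end{Eg}

\subsection{The recursion}
Let $V$ be a tower with $k\geq1$. Write $W=V_k$, $V'=V\setminus W$, $U'=U_{k-1}$, $C'=C_{k-1}$ and $C=C_k$. Let $p=W\alpha\in C'$ be as in Definition~\ref{Def:tower}. We have $p\neq0$ because $C$ is pointed. For $a\in\R^W$, define
\[
\mu(a)=\min_{v\in W}\frac{a_v}{\alpha_v}.
\]

\begin{Lem}\label{Lem:membership}
For $y\in U'$ and $a\in\R^W$, we have $y+Wa\in C$ if and only if $y+\mu(a)p\in C'$.
\end{Lem}
\begin{proof}
By condition (1), the surjection $U'\oplus\R^W\to U_k$ has a one-dimensional kernel, which is spanned by $(p,-\alpha)$. So $y+Wa\in C$ if and only if there is $t\in\R$ with $y+tp\in C'$ and $a-t\alpha\geq0$. The second condition says $t\leq\mu(a)$. Since $p\in C'$, the first condition is preserved when $t$ increases.
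\end{proof}

Write $e\in C$ as $y+Wa$ with $y\in C'$ and $a\geq0$. Since $C'$ is closed and $-p\notin C'$, there is a largest $s\geq0$ with $y-sp\in C'$. After replacing $(y,a)$ by $(y-sp,a+s\alpha)$, we have
\begin{equation}\label{Eq:normalized}
e=y+Wa,\qquad a\geq0,\qquad y+tp\in C'\iff t\geq0.
\end{equation}

\begin{Lem}\label{Lem:recursion}
Write $e\in C$ as in \eqref{Eq:normalized}. If $a_v\geq1$ for some $v\in W$, then $\Sigma_V(e)$ is empty. Otherwise
\[
\Sigma_V(e)=\big\{(n',m)\in\N^{V'}\times\N^W \bigm| n'\in\Sigma_{V'}\big(y+\mu(a+m)p\big)\big\}.
\]
\end{Lem}
\begin{proof}
If $a_v\geq1$, then $e-v\in C$, which proves the first assertion. Assume that all $a_v<1$. We apply \eqref{Eq:criterion} to $n=(n',m)$ and $\delta=(\delta',\eta)$. By Lemma~\ref{Lem:membership}, the condition $e-V\delta\in C$ reads
\begin{equation}\label{Eq:delta}
y+\mu(a-\eta)p-V'\delta'\in C'.
\end{equation}

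Suppose that $\delta'=0$. By \eqref{Eq:normalized}, condition \eqref{Eq:delta} means $\eta\leq a$. As $\eta$ is integral, this forces $\eta\leq0$, so $\delta$ is not lexicographically positive.

Hence only vectors with $\delta'>_{\rm lex}0$ matter in \eqref{Eq:criterion}. For these, the only other restriction on $\eta$ is $\eta\geq-m$. The function $\mu$ is monotone and $p\in C'$, so \eqref{Eq:delta} holds for some such $\eta$ if and only if it holds for $\eta=-m$. What remains is criterion \eqref{Eq:criterion} for $V'$, $n'$ and the point $y+\mu(a+m)p\in C'$.
\end{proof}

The point $y+\mu(a+m)p$ need not be integral, even when $e$ is. This is why the next statement is made for all real points.

\begin{Prop}\label{Prop:CM}
Let $V$ be a tower spanning a cone $C$ of dimension $r$. For every $e\in C$, the module $M_V(e)$ is either zero or Cohen--Macaulay of dimension $r$.
\end{Prop}
\begin{proof}
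We use induction on $k$. If $k=0$, write $e=V\lambda$. Then $M_V(e)=K[x_V]$ if all $\lambda_v<1$, and $M_V(e)=0$ otherwise.

Let $k\geq1$, and write $e$ as in \eqref{Eq:normalized}. By Lemma~\ref{Lem:recursion}, we may assume that all $a_v<1$. The values $\mu(a+m)$ for $m\in\N^W$ form an unbounded subset of
\[
\{(a_v+l)/\alpha_v\mid v\in W,\ l\in\N\}.
\]
So they can be listed as $t_0<t_1<\cdots$ with $t_i\to\infty$. Define $c_i\in\N^W$ by
\[
(c_i)_v=\max\{0,\lceil t_i\alpha_v-a_v\rceil\}.
\]
For $m\in\N^W$, we have $\mu(a+m)\geq t_i$ if and only if $m\geq c_i$. In particular, $c_0=0$ and $c_i\leq c_{i+1}$. Moreover $c_i\neq c_{i+1}$, because the value $t_i$ is attained.

Consider the filtration
\[
M_V(e)=F_0\supset F_1\supset\cdots,\qquad F_i=x^{c_i}M_V(e).
\]
The submodule $F_i$ is spanned by the monomials indexed by $(n',m)\in\Sigma_V(e)$ with $m\geq c_i$. Since $p$ is a nonzero nonnegative combination of $V'$, there is $v\in V'$ with $y+tp-v\in C'$ for all large $t$. For such $t$, the set $\Sigma_{V'}(y+tp)$ is empty. Lemma~\ref{Lem:recursion} therefore shows that $F_i=0$ for large $i$.

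By the same lemma, $F_i/F_{i+1}$ has a monomial basis indexed by the pairs $(n',m)$ with
\[
m\geq c_i,\qquad m\not\geq c_{i+1},\qquad n'\in\Sigma_{V'}(y+t_ip).
\]
Thus, up to a shift of the grading,
\[
F_i/F_{i+1}\;\cong\;M_{V'}(y+t_ip)\otimes_K K[x_W]\big/\big(x^{c_{i+1}-c_i}\big).
\]
By induction, the first factor is zero or Cohen--Macaulay of dimension $\dim U'$. The tensor product is obtained from it by adjoining $|W|$ variables and dividing by a nonzerodivisor of positive degree. So it is zero or Cohen--Macaulay of dimension $\dim U'+|W|-1=r$. An extension of graded Cohen--Macaulay modules of dimension $r$ is Cohen--Macaulay of dimension $r$, and the assertion follows.
\end{proof}

\subsection{Initial ideals of towers}
\begin{Thm}\label{Thm:tower}
Let $A$ be normal, and let $V\subset A$ be a tower with $\Cone(V)=\Cone(A)$. For the order $\prec$ of Section~\ref{subsec:revlex}, the ring $K[x_A]/\ini_\prec(I_A)$ is Cohen--Macaulay. If $A$ is graded, then $\ini_\prec(I_A)$ is generated in degree at most $d+1$.
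\end{Thm}
\begin{proof}
By Propositions~\ref{Prop:decomposition} and~\ref{Prop:CM}, the ring $R=K[x_A]/\ini_\prec(I_A)$ is a finite Cohen--Macaulay module over $K[x_V]$. Depth and dimension are unchanged by restriction along a finite graded map, so $R$ is a Cohen--Macaulay ring.

Let $A$ be graded. The Hilbert function of $R$ is that of $K[\N A]$. By normality, it equals the Ehrhart polynomial of $P$ in every nonnegative degree. So the Hilbert series is $h^*(t)/(1-t)^{d+1}$ with $\deg h^*\leq d$. Extend $K$ to an infinite field, and divide $R$ by a linear system of parameters. This is a regular sequence, so the graded Betti numbers are preserved. The quotient has Hilbert series $h^*(t)$, and hence vanishes in degree $d+1$. Its defining ideal is therefore generated in degree at most $d+1$, and the same holds for $\ini_\prec(I_A)$.
\end{proof}

\begin{Cor}\label{Cor:d+2}
Question~\ref{Que:CM} has a positive answer if $C$ has at most $r+1$ extreme rays. Conjecture~\ref{Con:St} holds if $P$ has at most $d+2$ vertices.
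\end{Cor}
\begin{proof}
Choose one element of $A$ on each extreme ray. These elements are either linearly independent, or form a tower by Example~\ref{Eg:towers}\,(1).
\end{proof}

A Cohen--Macaulay ideal has no embedded primes. In the language of \cite{HT}, every configuration in Theorem~\ref{Thm:tower} thus gives rise to a Gomory family of integer programs.

\section{A degree bound for all normal polytopes}\label{Sec:Bound}
In this section $A$ is graded, and $V$ is the vertex set of $P$. We assume that $P$ is not a simplex, so that $d\geq2$ and $V$ has $N\geq1$ circuits. Normality can be weakened here. We fix an integer $\kappa\geq d$ such that
\begin{equation}\label{Eq:kappa}
\text{every point of $C\cap\Z^{d+1}$ of degree at least $\kappa$ lies in $\N A$.}
\end{equation}
If $A$ is normal, we can take $\kappa=d$.

\subsection{Weights on the vertices}
Let $L=\{\gamma\in\R^V\mid V\gamma=0\}$. The entries of any $\gamma\in L$ sum to zero, so
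\[
|\gamma|:=\tfrac12\|\gamma\|_1
\]
is the sum of its positive entries. A {\em circuit vector} is an element of $L$ whose support is a circuit. Each circuit supports exactly one, up to scaling. We use two known results.

\begin{Thm}[Ball~\cite{Ba}]\label{Thm:Ball}
Let $\varphi_1,\dots,\varphi_N$ be linear functionals of norm $1$ on a finite-dimensional real normed space. There is a vector $h$ of norm at most $1$ with $|\varphi_i(h)|\geq1/N$ for all $i$.
\end{Thm}

\begin{Lem}[Rockafellar~\cite{Ro}]\label{Lem:conformal}
Every $\gamma\in L$ is a sum of circuit vectors $\gamma_i$ such that each nonzero entry of each $\gamma_i$ has the same sign as the corresponding entry of $\gamma$.
\end{Lem}

Apply Theorem~\ref{Thm:Ball} to $\R^V$ with the maximum norm, and to the $N$ circuit vectors normalized by $\|\gamma\|_1=1$. Add $(1,\dots,1)$ to the resulting vector and divide by $2$. We obtain $h\in[0,1]^V$ such that
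\begin{equation}\label{Eq:plank}
|h\cdot\gamma|\geq|\gamma|/N\qquad\text{for every circuit vector $\gamma$.}
\end{equation}

For $z\in C$, consider the polytope $Q_z=\{\lambda\in\R_{\geq0}^V\mid V\lambda=z\}$. Let $\lambda^*(z)$ be a vertex of $Q_z$ minimizing $h$, and put $g(z)=h\cdot\lambda^*(z)$. Note that $\lambda^*(z)$ has at most $d+1$ nonzero entries. The use of Lemma~\ref{Lem:conformal} in the next proof follows the proximity argument of Cook, Gerards, Schrijver and Tardos~\cite{CGST}.

\begin{Lem}\label{Lem:sharp}
For every $\lambda\in Q_z$, we have $h\cdot\lambda-g(z)\geq|\lambda-\lambda^*(z)|/N$.
\end{Lem}
\begin{proof}
Decompose $\lambda-\lambda^*(z)=\sum_i\gamma_i$ as in Lemma~\ref{Lem:conformal}. Each entry of $\lambda^*(z)+\gamma_i$ lies between the corresponding entries of $\lambda^*(z)$ and $\lambda$. So $\lambda^*(z)+\gamma_i\in Q_z$, and hence $h\cdot\gamma_i\geq0$. By \eqref{Eq:plank}, it follows that $h\cdot\gamma_i\geq|\gamma_i|/N$. Since the signs agree, $\sum_i|\gamma_i|=|\lambda-\lambda^*(z)|$.
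\end{proof}

\subsection{The excess of a monomial}
Give the variables the weights
\[
w(x_a)=
\begin{cases}
h_a&\text{if $a\in V$,}\\
1+1/N&\text{if $a\in A\setminus V$.}
\end{cases}
\]
Let $\prec$ be a term order which compares monomials first by degree and then by $w$.

For each $a\in A$, fix a point $\lambda(x_a)\in Q_a$, taking the unit vector when $a\in V$. Extend $\lambda$ additively to monomials. For a monomial $\mon$ of multidegree $z$, let $\nu(\mon)$ be the number of its factors indexed by $A\setminus V$, counted with multiplicity. Define
\[
\pi(\mon)=w(\mon)-h\cdot\lambda(\mon),\qquad
\varepsilon(\mon)=w(\mon)-g(z).
\]
We call $\varepsilon(\mon)$ the {\em excess} of $\mon$. The function $\pi$ is additive and vanishes on $x_a$ for $a\in V$. On the other variables it is at least $1/N$, because the entries of $\lambda(x_a)$ sum to $1$. Together with Lemma~\ref{Lem:sharp}, this gives
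\begin{equation}\label{Eq:lower}
N\varepsilon(\mon)\;\geq\;\nu(\mon)+|\lambda(\mon)-\lambda^*(z)|.
\end{equation}

\begin{Lem}\label{Lem:standard}
If $\mon$ is standard, then $N\varepsilon(\mon)\leq\kappa(N+1)$.
\end{Lem}
\begin{proof}
Let $z$ be the multidegree of $\mon$. We claim that there is $n\in\N^V$ with $n\leq\lambda^*(z)$ such that $z-Vn$ lies in $\N A$ and has degree at most $\kappa$.

If $\deg z\leq\kappa$, take $n=0$. Otherwise, start with the coordinatewise floor $n$ of $\lambda^*(z)$. The degree of $z-Vn$ is an integer, and it is a sum of at most $d+1$ fractional parts. So it is at most $d$. Decrease the entries of $n$, one unit at a time, until this degree equals $\kappa$. The claim then follows from \eqref{Eq:kappa}.

Thus some monomial of multidegree $z$ is the product of $x^n$ and at most $\kappa$ variables. Since $h\geq0$, we have $h\cdot n\leq g(z)$, so the weight of this monomial is at most $g(z)+\kappa(1+1/N)$. The weight of $\mon$ is no larger.
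\end{proof}

\begin{Lem}\label{Lem:halving}
If $x_a^2$ divides $\mon$, then $\varepsilon(\mon)\leq2\,\varepsilon(\mon/x_a)$.
\end{Lem}
\begin{proof}
Let $z$ be the multidegree of $\mon$. As $\lambda(\mon)\geq2\lambda(x_a)$, we have
\[
\tfrac12\big(\lambda(\mon)+\lambda^*(z)\big)-\lambda(x_a)\in Q_{z-a}.
\]
The value of $h$ at this point is at least $g(z-a)$. Hence
\[
h\cdot\lambda(\mon/x_a)-g(z-a)\;\geq\;\tfrac12\big(h\cdot\lambda(\mon)-g(z)\big).
\]
Also $\pi(\mon/x_a)\geq\frac12\pi(\mon)$, since $\pi$ is additive and nonnegative and $x_a^2$ divides $\mon$. Adding the two inequalities proves the lemma.
\end{proof}

\subsection{The degree bound}
\begin{Thm}\label{Thm:bound}
Under assumption \eqref{Eq:kappa}, the ideal $\ini_\prec(I_A)$ is generated in degree at most $3\kappa(N+1)$.
\end{Thm}
\begin{proof}
Let $\mon$ be a minimal monomial generator of $\ini_\prec(I_A)$, of multidegree $z$. Every proper divisor of $\mon$ is standard.

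\vskip 2mm
\paragraph*{\bf Case (1) the monomial $\mon$ is squarefree.}
Remove one variable from $\mon$, and apply \eqref{Eq:lower} and Lemma~\ref{Lem:standard}. We get $\nu(\mon)\leq\kappa(N+1)+1$. The circuit vectors span $L$, so $|V|=d+1+\dim L\leq d+1+N$. Therefore
\[
\deg\mon\;\leq\;\nu(\mon)+|V|\;\leq\;\kappa(N+1)+(N+1)+(d+1)\;\leq\;3\kappa(N+1).
\]

\vskip 2mm
\paragraph*{\bf Case (2) the monomial $\mon$ is not squarefree.}
By Lemmas~\ref{Lem:halving} and~\ref{Lem:standard}, we have $N\varepsilon(\mon)\leq2\kappa(N+1)$. Let $\mon'$ be the standard monomial of multidegree $z$. It has no variable in common with $\mon$, since cancelling one would give a proper divisor of $\mon$ that is not standard.

Let $T$ be the set of $v\in V$ such that $x_v$ divides $\mon$. Only the factors of $\mon'$ indexed by $A\setminus V$ contribute to $\lambda(\mon')$ on $T$, so $\sum_{v\in T}\lambda(\mon')_v\leq\nu(\mon')$. Using \eqref{Eq:lower} for both monomials, we obtain
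\begin{align*}
\deg\mon&\leq\nu(\mon)+\sum_{v\in T}\lambda(\mon)_v\\
&\leq\nu(\mon)+\nu(\mon')+|\lambda(\mon)-\lambda(\mon')|\\
&\leq\nu(\mon)+|\lambda(\mon)-\lambda^*(z)|+\nu(\mon')+|\lambda(\mon')-\lambda^*(z)|\\
&\leq N\varepsilon(\mon)+N\varepsilon(\mon')\;\leq\;3\kappa(N+1).\qedhere
\end{align*}
\end{proof}

\begin{Cor}\label{Cor:vertices}
Let $A$ be graded and normal, with $d\geq1$. If $P$ has $v$ vertices, then $I_A$ has a Gr\"obner basis of degree at most
\[
3d\left(\binom{v}{d+2}+1\right)\;\leq\;3v\,2^v .
\]
\end{Cor}
\begin{proof}
If $P$ is a simplex, use Corollary~\ref{Cor:d+2}. Otherwise every circuit of $V$ extends to a spanning subset of size $d+2$, and such a subset contains exactly one circuit. So $N\leq\binom{v}{d+2}$, and Theorem~\ref{Thm:bound} applies with $\kappa=d$.
\end{proof}

For instance, the bound is $3d(d+4)$ when $v=d+3$. In geometric terms, every projectively normal toric variety has a Gr\"obner basis, in its toric coordinates, whose degree is bounded in terms of the number of torus fixed points.

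\section{Example: a tower which is not $\Delta$-normal}\label{Sec:Example}
Let $\sigma\subset\R^4$ be the cone generated by
\[
g_1=(1,0,0,0),\quad g_2=(0,1,0,0),\quad g_3=(0,0,1,0),\quad g_4=(1,3,4,7).
\]
The generators have degree $1$ for the form $y_1+y_2+y_3-y_4$. In the basis $g_1,\dots,g_4$, the nonzero lattice points of the half-open fundamental parallelepiped are
\[
z_i=\tfrac17\big(\overline{-i},\,\overline{-3i},\,\overline{3i},\,i\big),\qquad1\leq i\leq6,
\]
where the bar denotes the residue modulo $7$. They all have degree $2$. So the Hilbert basis of $\sigma$ consists of the $g_j$ and the $z_i$. Bouvier and Gonzalez-Sprinberg \cite[Example~3.1]{BGS} showed that $\sigma$ has no triangulation into unimodular cones generated by elements of this Hilbert basis.

\subsubsection*{\bf The configuration}
Let $f_1,\dots,f_6$ be the standard basis of $\Z^6$. In $\Z^4\oplus\Z^6$, set
\[
u_i=(0,f_i),\qquad u_i'=(z_i,-f_i),\qquad A=\{g_1,\dots,g_4\}\cup\{u_i,u_i'\mid1\leq i\leq6\}.
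\]
Giving each $f_i$ degree $1$ makes $A$ graded. Since $u_i+u_i'=z_i$, it is a tower with $V_0=\{g_1,\dots,g_4\}$ and $V_i=\{u_i,u_i'\}$.

Write $b^+$ and $b^-$ for the positive and negative parts of $b\in\Z^6$. Every lattice point of $\Cone(A)$ can be written uniquely as
\begin{equation}\label{Eq:unique}
y+\sum_{i=1}^6\big(b_i^+u_i+b_i^-u_i'\big),\qquad y\in\sigma\cap\Z^4,\quad b\in\Z^6 .
\end{equation}
In particular, $A$ is normal.

\subsubsection*{\bf Failure of $\Delta$-normality}
A linear combination of $A$ lies in $\R^4$ exactly when $u_i$ and $u_i'$ have the same coefficient for each $i$. From this and the last six coordinates, we see that all sixteen points of $A$ are vertices of $\conv(A)$. So a cone of a triangulation contains no points of $A$ other than its generators.

If $A$ were $\Delta$-normal, it would therefore have a unimodular triangulation. A cone $\tau$ of it meets $\R^4$ in the cone generated by the $g_j\in\tau$ and by those $z_i$ with $u_i,u_i'\in\tau$. These vectors are linearly independent, and they generate all lattice points of $\tau\cap\R^4$. The cones $\tau\cap\R^4$ would thus form a triangulation of $\sigma$ of the kind excluded by \cite{BGS}. Hence $A$ is not $\Delta$-normal.

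\subsubsection*{\bf The initial ideal}
Put $q_i=x_{u_i}x_{u_i'}$, and use the order of Theorem~\ref{Thm:tower}. The point $z_i+z_j$ has degree $4$, so $z_i+z_j-g_l\in\sigma$ for some $l$. Thus $q_iq_j$ is not standard. On the other hand, each $y\in\sigma\cap\Z^4$ is uniquely the sum of an element of $\{0,z_1,\dots,z_6\}$ and an element of $\N V_0$. By \eqref{Eq:unique}, the monomials outside $(q_1,\dots,q_6)^2$ have pairwise distinct multidegrees. We conclude that
\[
\ini_\prec(I_A)=(q_1,\dots,q_6)^2 .
\]
This is the square of a complete intersection, so it is Cohen--Macaulay, as Theorem~\ref{Thm:tower} predicts.

\begin{thebibliography}{CGST86}

\bibitem[Ba91]{Ba} K.~Ball, {\em The plank problem for symmetric bodies}, Invent. Math. {\bf 104} (1991), 535--543.

\bibitem[BGS95]{BGS} C.~Bouvier and G.~Gonzalez-Sprinberg, {\em Syst\`eme g\'en\'erateur minimal, diviseurs essentiels et $G$-d\'esingularisations de vari\'et\'es toriques}, Tohoku Math. J. {\bf 47} (1995), 125--149.

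\bibitem[CGST86]{CGST} W.~Cook, A.~M.~H.~Gerards, A.~Schrijver and \'E.~Tardos, {\em Sensitivity theorems in integer linear programming}, Math. Programming {\bf 34} (1986), 251--264.

\bibitem[HHS07]{HHS} M.~Hellus, L.~T.~Hoa and J.~St\"uckrad, {\em Gr\"obner bases of simplicial toric ideals}, arXiv:0710.5347.

\bibitem[Ho72]{Ho} M.~Hochster, {\em Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. {\bf 96} (1972), 318--337.

\bibitem[HT03]{HT} S.~Ho\c{s}ten and R.~R.~Thomas, {\em Gomory integer programs}, Math. Program. {\bf 96} (2003), 271--292.

\bibitem[Na86]{Na} H.~Nakajima, {\em Affine torus embeddings which are complete intersections}, Tohoku Math. J. {\bf 38} (1986), 85--98.

\bibitem[OT05]{OT} E.~O'Shea and R.~R.~Thomas, {\em Toric initial ideals of $\Delta$-normal configurations: Cohen--Macaulayness and degree bounds}, J. Algebraic Combin. {\bf 21} (2005), 247--268.

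\bibitem[Ro69]{Ro} R.~T.~Rockafellar, {\em The elementary vectors of a subspace of $\R^N$}, in: Combinatorial Mathematics and its Applications, Univ. North Carolina Press, 1969, 104--127.

\bibitem[St96]{St96} B.~Sturmfels, {\em Gr\"obner Bases and Convex Polytopes}, University Lecture Series {\bf 8}, Amer. Math. Soc., 1996.

\bibitem[St97]{St97} B.~Sturmfels, {\em Equations defining toric varieties}, in: Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. {\bf 62}, Part~2, Amer. Math. Soc., 1997, 437--449.

\end{thebibliography}

\end{document}
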